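\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vac}{\mathbf{1}}

\begin{document}

\title{An elementary proof of the lattice subalgebra theorem for strongly regular vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short algebraic proof of Mason's theorem that a Cartan subalgebra of a strongly regular vertex operator algebra lies in a lattice subalgebra of the same rank. Modular invariance, Jacobi forms and algebraic groups are not used. We also determine exactly which subspaces of a Cartan subalgebra the theorem applies to.
\end{abstract}

\bigskip
\noindent
1. Statement of main results\\
2. Background\\
3. Nilpotent zero modes\\
4. Integral gradings\\
5. The group of weights\\
6. The subalgebra $W_U$\\
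7. The lattice $\Lambda$\\
8. Subspaces of $H$

\bigskip
\noindent
1. {\bf Statement of main results}

\medskip
Throughout, $V=(V,Y,\vac,\omega)$ is a simple vertex operator algebra (VOA) that is \emph{strongly regular}: it is rational and $C_2$-cofinite, $V=\C\vac\oplus V_1\oplus\cdots$, and $L(1)V_1=0$. The formulas
\[
[u,v]=u(0)v,\qquad \langle u,v\rangle\vac=u(1)v
\]
make $V_1$ a Lie algebra with a symmetric invariant form, and this form is nondegenerate \cite{L1}. We fix a Cartan subalgebra $H$, that is, a maximal toral subalgebra of $V_1$.

\medskip
A subspace $U\subseteq H$ on which the form is nondegenerate generates a Heisenberg VOA $M_U$. Its conformal vector is $\omega_U=\frac12\sum_i h^i(-1)h^i$, where $\{h^i\}$ is an orthonormal basis of $U$. (A \emph{subVOA} need not have the same conformal vector as $V$.) We say that $U$ is \emph{defined over $\Q$} if it is spanned by states $u$ for which all eigenvalues of $u(0)$ on $V$ are rational.

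\medskip
\noindent
{\bf Theorem 1}: Let $U\subseteq H$ be a nondegenerate subspace.
\begin{itemize}
\item[(a)] Among the subVOAs of $V$ with conformal vector $\omega_U$ there is a largest one, $W_U$.
\item[(b)] $W_H\cong V_\Lambda$ for a positive-definite even lattice $\Lambda\subseteq H$ of rank $\dim H$.
\item[(c)] $W_U\cong V_{\Lambda\cap U}\otimes M_{U'}$, where $U'$ is the orthogonal complement of $\Lambda\cap U$ in $U$. If $U$ is defined over $\Q$, then $W_U\cong V_{\Lambda\cap U}$ and $\Lambda\cap U$ has rank $\dim U$. Otherwise $W_U$ is not a lattice theory.
\end{itemize}

\noindent
{\bf Remark 2}. This is Theorem 1 of Mason \cite{M}, with a necessary correction. There $W_U$ is said to be a lattice theory for \emph{every} nondegenerate $U$. But take $V=V_L$, where $L$ is generated by two orthogonal roots $\alpha,\beta$, and $U=\C(\alpha+\sqrt2\,\beta)$. Then $L\cap U=0$, and the elementary formula (\ref{WU}) below gives $W_U=M_U$. Part (c) proves Mason's conclusion for every $U$ for which it is true, and describes $W_U$ for all other $U$. The two subspaces used in the applications in \cite{M}, namely $H$ and rad$(V_1)$, are always defined over $\Q$ (Section 8).

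\medskip
The existence of such lattice subalgebras was conjectured by Dong and Mason (\cite{DM2}, Section 5). Building on work of Li, they reduced the problem to showing that the group of weights has the expected rank. Mason's proof for $H$ uses Zhu's modular-invariance theorem \cite{Z}, the algebraic group Aut$(V)$ \cite{DG}, the rationality of conformal weights, and weak Jacobi forms \cite{KM}. It then identifies $W_H$ by means of quantum Galois theory and the uniqueness of simple current extensions \cite{DM1}. We use none of these results. The rank comes from the following statement.

\medskip
\noindent
{\bf Theorem 3}: Let $D$ be a diagonalizable derivation of $V$ with integer eigenvalues and $D\omega=0$. Then $D=u(0)$ for some $u\in V_1$.

\medskip
\noindent
{\bf Remark 4}. 1. Han \cite{H1}, \cite{H2} has recently shown that all derivations of $V$ are inner. So Theorem 3 is known, and the pencil $L(0)+tD$ and its first-order variation already appear in \cite{H2}. Han's theorem also implies that the inner automorphisms form a closed subgroup of Aut$(V)$, which is stated without proof in \cite{DG} and relied on in \cite{M}. The proof in \cite{H2} uses graded traces, the algebraic independence of $E_2,E_4,E_6$, and a module construction of Li. For integral $D$ we replace all of this by the fact that a finitely generated $\C[t]$-module has torsion at only finitely many points.

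\noindent
2. Mason asks (\cite{M}, Section 7) for a proof, free of algebraic groups, that $V_1$ acts completely reducibly on simple $V$-modules. One is obtained along the way, in Sections 3--5.

\medskip
The step we retain from \cite{DM2} and \cite{M} is the use of Li's operator $\Delta$ at the start of Section 7.

\bigskip
\noindent
2. {\bf Background}

\medskip
We use the basic formalism of VOAs and the construction of lattice theories as in \cite{FLM}, \cite{LL}. Write $Y(a,z)=\sum_m a(m)z^{-m-1}$, and $|a|=k$ for $a\in V_k$. The Jacobi identity reads
\begin{equation}\label{jac}
\begin{split}
&\sum_{i\ge0}\binom pi\,(a(r+i)b)(p+q-i)\\
&\quad=\sum_{i\ge0}(-1)^i\binom ri\Big(a(p+r-i)\,b(q+i)-(-1)^r\,b(q+r-i)\,a(p+i)\Big).
\end{split}
\end{equation}
A \emph{weak module} is a space with operators $a(m)$, linear in $a$, such that (\ref{jac}) holds, $\vac(m)=\delta_{m,-1}$, and $a(m)v=0$ for $m$ large (depending on $a$ and $v$). We quote four general results.

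\begin{itemize}
\item[(A)] Every weak $V$-module is a direct sum of simple ordinary modules \cite{ABD}. There are finitely many of the latter up to isomorphism \cite{DLM2}.

\item[(B)] There is a finite set $X$ of homogeneous states such that $V$ is spanned by the states $x^1(-m_1)\cdots x^k(-m_k)\vac$ with $k\ge0$, $x^i\in X$ and $m_1>\cdots>m_k>0$ \cite{GN}.

\item[(C)] Suppose that $u\in V_1$ and that $u(0)$ is diagonalizable with integer eigenvalues. Put
\[
\Delta(u,z)=z^{u(0)}\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,u(k)z^{-k}\Big).
\]
If $(M,Y_M)$ is a weak module, so is $M^u=(M,Y_M(\Delta(u,z)\,\cdot\,,z))$ (\cite{L2}, Proposition 5.4; see also \cite{DLM1}).

\item[(D)] $Y(a,z)b\ne0$ for all nonzero $a,b\in V$ (\cite{DL}, Proposition 11.9).
\end{itemize}

\bigskip
\noindent
3. {\bf Nilpotent zero modes}

\medskip
Let $x\in V_1$. We first show:
\begin{equation}\label{nil}
\mbox{if $x(0)$ is nilpotent on each $V_k$ and $[x,[x,V_1]]=0$, then $x=0$.}
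\end{equation}
All modes act on $\prod_k V_k$, where (\ref{jac}) holds componentwise. The operator $e^{x(-1)}$ also acts there. The commutator formula gives $[x(-1),Y(a,z)]=Y(Ba,z)$, where $B=\sum_{i\ge0}(-1)^iz^{-1-i}x(i)$. Since $x(0)$ is locally nilpotent and the other $x(i)$ lower weights, $e^{-B}a$ is a finite sum. The identity
\[
Y(a,z)\,e^{x(-1)}v=e^{x(-1)}\,Y(e^{-B}a,z)v\qquad(a,v\in V)
\]
therefore shows that $e^{x(-1)}V$ is a weak module. By (A), $e^{x(-1)}\vac$ is a finite sum of $L(0)$-eigenvectors. So there is a least $k\ge1$ with $x(-1)^k\vac=0$. For $y\in V_1$ the operator $[y(1),x(-1)]=[y,x](0)+\langle y,x\rangle$ commutes with $x(-1)$, whence
\[
0=y(1)x(-1)^k\vac=k\langle y,x\rangle\,x(-1)^{k-1}\vac .
\]
Thus $\langle V_1,x\rangle=0$, and (\ref{nil}) follows.

\medskip
This recovers the theorem of \cite{DM1} that $V_1$ is reductive. Indeed, the solvable ideal $[V_1,\mathrm{rad}(V_1)]$ acts nilpotently on every finite-dimensional module (\cite{Bo}, Chapter I, \S5.3). If it were nonzero, the last nonzero term of its derived series would be an abelian ideal of $V_1$ contradicting (\ref{nil}). It follows that $H$ is its own centralizer in $V_1$, and that $V_1=H\oplus[H,V_1]$. This sum is orthogonal, so $H$ is nondegenerate.

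\bigskip
\noindent
4. {\bf Integral gradings}

\medskip
We prove Theorem 3. The plan is to assemble the gradings $L(0)+nD$ $(n\in\Z)$ into one module over $\C[t]$, and to differentiate with respect to $t$ at a suitable integer. In this Section $a,b$ denote common eigenvectors of $L(0)$ and $D$, with $Da=d_aa$. Definitions are extended to other states by linearity.

\medskip
\noindent
\emph{Step 1: sequences.} We may split the elements of $X$ in (B) into $D$-eigenvectors. A monomial of length $k$ in (B) then has weight at least $k(k-1)/2$, while its $D$-eigenvalue is $O(k)$. (The same comparison is used in \cite{DM2}.) Hence $L(0)+nD$ has a least eigenvalue $\mu_n$ on $V$. Choose an eigenvector $w_n\ne0$ for it, and put $w=(w_n)\in\prod_{n\in\Z}V$. On this product define
\[
t\,(y_n)=(ny_n),\qquad a\{m\}(y_n)=\big(a(m+nd_a)\,y_n\big).
\]
The operators $a\{m\}$ commute with $t$. Coordinate by coordinate, they satisfy (\ref{jac}) with $\binom pi$ replaced by $\binom{p+td_a}{i}$.

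Say that $(y_n)$ has \emph{degree} $k$ if $(L(0)+nD)y_n=(\mu_n+k)y_n$ for all $n$. Then $w$ has degree $0$, the operator $a\{m\}$ raises degrees by $|a|-m-1$, and a sequence of negative degree is zero. So applying the Jacobi identity with $p=|a|$ to $w$ gives an equality of finite sums
\begin{equation}\label{key}
\begin{split}
&\sum_{i\ge0}\binom{|a|+td_a}{i}(a(r+i)b)\{|a|+q-i\}\,w\\
&\qquad=\sum_{i\ge0}(-1)^i\binom ri\,a\{|a|+r-i\}\,b\{q+i\}\,w .
\end{split}
\end{equation}

\medskip
\noindent
\emph{Step 2: finite generation.} Let $N=\bigoplus_{k\ge0}N_k$ be the $\C[t]$-span of all $b\{q\}w$, graded by degree. We have $b\{q\}w=0$ for $q\ge|b|$. Descending induction on $q$ in (\ref{key}) now shows that $a\{m\}b\{q\}w\in N$ for all $m,q$. Thus $N$ is stable under every $a\{m\}$.

The $\C[t]$-module $N_0$ is spanned by the elements $o(b)w$, where $o(b)=b\{|b|-1\}$. For $r=-2$ and $q=|b|$, equation (\ref{key}) becomes a version of Zhu's relation \cite{Z}:
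\[
o(a(-2)b)\,w=-\sum_{i\ge1}\binom{|a|+td_a}{i}\,o(a(i-2)b)\,w .
\]
The states on the right have smaller weight than $a(-2)b$. By $C_2$-cofiniteness, $V_k$ is spanned by states $a(-2)b$ for all large $k$. Hence $N_0$ is finitely generated, and so $t$ has only finitely many eigenvalues on $N_0$. Fix an integer $n$ that is not one of them, and set $s=t-n$.

Then $s$ \emph{is injective on all of} $N$. Indeed, its kernel consists of the sequences in $N$ supported at $n$, and their $n$th entries form a submodule of $V$. If this submodule were nonzero it would be $V$, by simplicity. The sequence whose only nonzero entry is $w_n$ would then lie in $N_0$, contrary to the choice of $n$.

\medskip
\noindent
\emph{Step 3: lifting the vacuum.} Put $a_m=a\{m-nd_a\}$. These operators satisfy (\ref{jac}) with $\binom{p+sd_a}{i}$ in place of $\binom pi$, and each element of $N$ is killed by $a_m$ for large $m$. So they make $N/sN$ a weak $V$-module. Let $\pi:N\to V$ be the $n$th coordinate. Then $\pi(sN)=0$, $\pi a_m=a(m)\pi$ and $\pi(w)\neq0$. Thus $\pi$ induces a surjection of weak modules $N/sN\to V$, which splits by (A). Let $\xi\in N$ represent the image of $\vac$ under a splitting. Then
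\[
\pi(\xi)=\vac,\qquad a_m\xi\in sN\quad(m\ge0).
\]

\medskip
\noindent
\emph{Step 4: differentiation.} Because $s$ is injective, we can define $\partial:sN\to V$ by $\partial(sy)=\pi(y)$. It satisfies $\partial a_m=a(m)\partial$. Set
\[
J=\partial(\omega_0\xi),\qquad v_m=\partial(a_m\xi)\quad(m\ge0),\qquad v_{-1}=0 .
\]
Only finitely many $v_m$ are nonzero. Coordinatewise we have $[\omega_0,a_m]=-(m+sd_a)a_{m-1}$. Apply this to $\xi$ and then apply $\partial$. Since $a(m-1)\vac=\delta_{m,0}\,a$ for $m\ge0$, the result is
\[
a(m)J=L(-1)v_m+mv_{m-1}+\delta_{m,0}\,d_aa\qquad(m\ge0).
\]
Substitute this into the skew-symmetry formula. The terms in $v_m$ telescope, leaving
\[
-J(0)a=\sum_{m\ge0}\frac{(-L(-1))^m}{m!}\,a(m)J=d_aa .
\]
So $D=-J(0)$. As $D$ preserves each $V_k$, we have $D=u(0)$, where $u$ is the component of $-J$ in $V_1$. Theorem 3 is proved.

\bigskip
\noindent
5. {\bf The group of weights}

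\medskip
The operators $h(0)$ $(h\in H)$ are commuting derivations that annihilate $\omega$. Thus $V=\bigoplus_{\beta\in H}V(\beta)$, where $V(\beta)$ is the \emph{generalized} eigenspace on which each $h(0)$ has eigenvalue $\langle h,\beta\rangle$. This is a grading of the vertex algebra $V$, and $V(0)$ contains $H$ and $\omega$. Let $P\subseteq H$ be the group generated by those $\beta$ with $V(\beta)\ne0$. By (B) it is finitely generated, so it has a $\Z$-basis $\beta_1,\dots,\beta_l$. We claim:
\begin{equation}\label{P}
\begin{split}
&\mbox{$\beta_1,\dots,\beta_l$ is a $\C$-basis of $H$. If $u_1,\dots,u_l$ is the dual basis,}\\
&\mbox{each $u_i(0)$ is diagonalizable with integer eigenvalues.}
\end{split}
\end{equation}

Let $D_i$ act on $V(\sum_jn_j\beta_j)$ as the scalar $n_i$. By Theorem 3, $D_i=u_i(0)$ for some $u_i\in V_1$. Since $[u_i,H]=D_iH=0$, we have $u_i\in H$. Comparing eigenvalues gives $\langle u_i,\sum_jn_j\beta_j\rangle=n_i$ on a generating set of $P$, hence on $P$. So $\langle u_i,\beta_j\rangle=\delta_{ij}$, and the $\beta_j$ are linearly independent over $\C$.

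If $x\in H$ is orthogonal to $P$, then $x(0)$ is nilpotent on each $V_k$. On $V_1$ it is also semisimple, so $[x,V_1]=0$, and $x=0$ by (\ref{nil}). Therefore $P$ spans $H$, which proves (\ref{P}).

\medskip
In particular $H$ acts semisimply on $V$. The same then holds on any simple $V$-module, because the common eigenvectors of $H$ span a nonzero submodule. Together with Weyl's theorem, this gives the complete reducibility mentioned in Remark 4.

\bigskip
\noindent
6. {\bf The subalgebra $W_U$}

\medskip
Part (a) of Theorem 1 is the usual commutant argument (\cite{FZ}; \cite{LL}, Section 3.11). Let $L_U(n)$ be the Virasoro operators of $\omega_U$. Since $L(1)\omega_U=0$, the operators $L'(n)=L(n)-L_U(n)$ also satisfy the Virasoro relations. Put
\[
W_U=\ker L'(-1).
\]
This is a graded vertex subalgebra containing $U$. Let $v\in W_U$. Descending induction on $n$, using $[L'(n+1),L'(-1)]=(n+2)L'(n)$, gives $L'(n)v=0$ for all $n\geq0$. So $L_U(0)=L(0)$ on $W_U$, and $W_U$ is a subVOA with conformal vector $\omega_U$. In any subVOA with this conformal vector we have $L_U(-1)v=v(-2)\vac=L(-1)v$, so $W_U$ is the largest one. This proves (a).

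\medskip
Let $U^\perp$ be the orthogonal complement of $U$ in $H$. Then
\begin{equation}\label{WU}
W_U=\{v\in W_H\ |\ h(n)v=0\ \mbox{for all}\ h\in U^\perp,\ n\ge0\}.
\end{equation}
Indeed, $[h(n+1),L'(-1)]=(n+1)h(n)$ for $h\in U^\perp$, so the same induction shows that these $h(n)$ annihilate $W_U$. On any state that they annihilate, $L_H(-1)-L_U(-1)=L_{U^\perp}(-1)$ vanishes. Both inclusions follow.

\bigskip
\noindent
7. {\bf The lattice $\Lambda$}

\medskip
We prove (b). Write $W=W_H$ and set
\begin{gather*}
\Omega=\{v\in W\ |\ h(n)v=0\ \mbox{for all}\ h\in H,\ n>0\},\\
\Omega(\beta)=\Omega\cap V(\beta),\qquad \Lambda=\{\beta\in P\ |\ \Omega(\beta)\ne0\}.
\end{gather*}
By the Stone--von Neumann theorem (\cite{FLM}, Theorem 1.7.3), $W=M_H\otimes\Omega$. On $\Omega(\beta)$ we have $L(0)=L_H(0)=\frac12\langle\beta,\beta\rangle$. Since $V_0=\C\vac$, it follows that
\begin{equation}\label{even}
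\Omega(0)=\C\vac,\qquad \langle\beta,\beta\rangle\in\{2,4,6,\dots\}\quad(0\ne\beta\in\Lambda).
\end{equation}

Next we show that
\begin{equation}\label{big}
\mbox{$\Lambda$ contains a subgroup $\Gamma$ of finite index in $P$.}
\end{equation}
By (\ref{P}), result (C) applies to every $u$ in $\bigoplus_i\Z u_i$. Since $\Delta(u+u',z)=\Delta(u,z)\Delta(u',z)$, this group permutes the finitely many isomorphism classes of simple modules. The stabilizer $\Gamma$ of $V$ therefore has rank $l$. For $u\in\Gamma$ let $e$ be the image of $\vac$ under an isomorphism $V\to V^u$. Then $Y(\Delta(u,z)a,z)e$ contains no negative powers of $z$, for any $a\in V$. Now
\[
\Delta(u,z)h=h+\langle u,h\rangle z^{-1}\vac,\qquad
\Delta(u,z)\omega=\omega+z^{-1}u+\tfrac12\langle u,u\rangle z^{-2}\vac
\]
for $h\in H$. Hence $h(n)e=-\delta_{n,0}\langle u,h\rangle e$ for $n\ge0$, and $L(-1)e=-u(-1)e=L_H(-1)e$. This says that $e\in\Omega(-u)$. So $\Gamma\subseteq\Lambda$, and (\ref{big}) holds because $P$ has rank $l$.

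\medskip
It remains to compute the vertex operators of $W$. The method is the familiar one of removing the Heisenberg part of a field (cf.\ \cite{FLM}, \cite{LX}). Put
\[
E^\pm(\alpha,z)=\exp\Big(-\sum_{\pm n>0}\frac{\alpha(n)}{n}\,z^{-n}\Big),
\]
and let $e\in\Omega(\alpha)$, $f\in\Omega(\beta)$, $g\in\Omega(\gamma)$. From $[h(n),Y(e,z)]=\langle h,\alpha\rangle z^nY(e,z)$ we see that $E^-(\alpha,z)^{-1}Y(e,z)E^+(\alpha,z)^{-1}$ commutes with all $h(n)$, $n\ne0$. So it maps $f$ into $\Omega(\alpha+\beta)((z))$. By comparison of $L(0)$-weights, only the power $z^{\langle\alpha,\beta\rangle}$ can occur. Call its coefficient $e*f$. This defines a bilinear product on $\Omega$ with identity $\vac$, and
\begin{equation}\label{Y}
Y(e,z)(v\otimes f)=z^{\langle\alpha,\beta\rangle}\,E^-(\alpha,z)E^+(\alpha,z)v\otimes(e*f)\qquad(v\in M_H).
\end{equation}

By (D), $e*f\ne0$ whenever $e,f\ne0$. Thus $\Lambda$ is closed under addition. Its image in the finite group $P/\Gamma$ is then a subgroup, so $\Lambda$ is a group of rank $l$. By (\ref{even}) it is a positive-definite even lattice. Multiplication by a nonzero element of $\Omega(-\alpha)$ embeds $\Omega(\alpha)$ in $\C\vac$, so $\dim\Omega(\alpha)=1$ for $\alpha\in\Lambda$.

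Two applications of (\ref{Y}) give
\[
Y(e,z)Y(f,y)g=(z-y)^{\langle\alpha,\beta\rangle}z^{\langle\alpha,\gamma\rangle}y^{\langle\beta,\gamma\rangle}E^-(\alpha,z)E^-(\beta,y)\,\big(e*(f*g)\big).
\]
Locality therefore forces $e*(f*g)=(-1)^{\langle\alpha,\beta\rangle}f*(e*g)$. In particular $e*f=(-1)^{\langle\alpha,\beta\rangle}f*e$, and the product is associative:
\[
(e*f)*g=(-1)^{\langle\alpha+\beta,\gamma\rangle}g*(e*f)=(-1)^{\langle\beta,\gamma\rangle}e*(g*f)=e*(f*g).
\]
Choose a basis $\lambda_1,\dots,\lambda_l$ of $\Lambda$ and nonzero $e_i\in\Omega(\lambda_i)$. The $e_i$ are invertible and commute up to the signs $(-1)^{\langle\lambda_i,\lambda_j\rangle}$, and the monomials $e_1^{n_1}*\cdots*e_l^{n_l}$ $(n_i\in\Z)$ form a basis of $\Omega$. So $\Omega$ is the twisted group algebra $\C\{\Lambda\}$ that appears in the definition $V_\Lambda=M_H\otimes\C\{\Lambda\}$. Under the resulting linear isomorphism $W\cong V_\Lambda$ the vertex operators of $H$ agree, and by (\ref{Y}) so do those of $\Omega$. These states generate, so this is an isomorphism of VOAs, and (b) is proved.

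\bigskip
\noindent
8. {\bf Subspaces of $H$}

\medskip
We deduce (c). Put $K=\Lambda\cap U$. Inside $W_H=M_U\otimes M_{U^\perp}\otimes\C\{\Lambda\}$, the conditions in (\ref{WU}) cut out $M_U\otimes\C\{K\}$. Since $K$ is positive-definite, its complex span is nondegenerate of dimension rk\,$K$, and $U=\C K\perp U'$. Hence
\[
W_U\cong V_K\otimes M_{U'}.
\]

For $u\in H$, the eigenvalues of $u(0)$ are rational exactly when $\langle u,P\rangle\subseteq\Q$. As $\Lambda$ is integral, spans $H$, and has finite index in $P$, this is equivalent to $u\in\Q\Lambda$. So $U$ is defined over $\Q$ if, and only if, $K$ spans $U$, that is, $U'=0$. If $U'\ne0$, then $W_U$ contains a nonzero state of weight $1$ whose zero mode vanishes on $W_U$. A lattice theory has no such state. The proof of Theorem 1 is complete.

\medskip
Finally, $H=\C\Lambda$ is defined over $\Q$. So is rad$(V_1)$, because it is the orthogonal complement in $H$ of the roots of $V_1$, and these lie in $P\subseteq\Q\Lambda$.

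\end{document}
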